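\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Di}{{\mathcal D}^{1,2}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bo}{{\mathbf o}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newenvironment{pfn}[1]{\medskip\noindent{\bf Proof of
{#1}.\enspace}}{\hfill\qed\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
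\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Singularity of eigenfunctions: degenerate and resonant cases]
{Singularity of eigenfunctions at the junction of shrinking tubes:
the degenerate and resonant cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weighted Dirichlet eigenfunctions on two chambers joined by a thin tube. Abatangelo, Felli and Terracini found the exact size and the profile of the part transmitted through the tube when the limit eigenvalue is simple, belongs to one chamber only, and has an eigenfunction with a zero of order one at the junction. We prove that an exact normalization and a nontrivial profile exist without any of these assumptions, for every weight which is real analytic near the tube. The exponential rate is a transversal frequency of the tube unless the chambers are in resonance; in resonance it can be positive and smaller than the first frequency. For smooth weights the theorem is false.
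\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

When two chambers communicate through a narrow channel with Dirichlet walls, only an exponentially small part of a wave gets across. The spectrum of such a dumbbell converges to that of the chambers \cite{daners}, and the polynomial rate of this convergence has been studied in detail, also for multiple eigenvalues and for zeros of higher order at the junction \cite{AFT2,FO,AO}. Less is known about exponentially small effects. In symmetric dumbbells, the exponential rate of the splitting was found in \cite{BHM} for ground states and in \cite{DGM} for simple eigenvalues whose nodal set avoids the channel. The transmitted part of an eigenfunction was described by Felli and Terracini \cite{FT} and by Abatangelo, Felli and Terracini \cite{AFT}, under nondegeneracy assumptions which we remove here.

Let $N\geq2$, $\bo^-=\mathbf 0$, $\bo^+=\mathbf e_1$, and let $\Sigma\subset\R^{N-1}$ be a bounded connected Lipschitz open set. The chambers $D^-\subseteq\{x_1<0\}$ and $D^+\subseteq\{x_1>1\}$ are connected open sets which coincide with these half-spaces near the junctions $\bo^\pm$; if $N=2$ we take them bounded. For small $\e>0$ we put
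\[
\Omega^\e=D^-\cup\mathcal C_\e\cup D^+,\qquad \mathcal C_\e=[0,1]\times\e\Sigma,\qquad B_t^\pm=D^\pm\cap B(\bo^\pm,t).
\]
Given a weight
\begin{equation}\label{eq:p}
p\in L^\infty(\R^N)\cap L^{N/2}(\R^N),\qquad p\geq0,
\end{equation}
we denote by $\sigma_p(\Omega)$ the set of eigenvalues of
\[
-\Delta u=\lambda pu,\qquad u\in\Di(\Omega),
\]
where $\Di(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in the Dirichlet norm. Eigenfunctions are normalized in $L^2(p\,dx)$ and extended by zero. With bounded chambers, this setting includes the usual Dirichlet Laplacian. Let $\mathcal H_t^\pm$ be the space of restrictions of functions of $\Di(D^\pm)$ to $D^\pm\setminus\overline{B_t^\pm}$, with the Dirichlet norm. Let $\kappa_1<\kappa_2\leq\cdots$ be the square roots of the Dirichlet eigenvalues of $\Sigma$, and let $\psi_1>0$ be its first $L^2$-normalized eigenfunction.

We fix $\lambda_0\in\sigma_p(D^-)\cup\sigma_p(D^+)$. Let $\mathcal U^\pm(z,y)$ be the Poisson kernel of $-\Delta-(\lambda_0+z)p$ in $D^\pm$ with pole at $\bo^\pm+(0,y)$; if $\lambda_0\in\sigma_p(D^\pm)$, its polar part at $z=0$ is subtracted (see Lemma \ref{l:poisson}). We set $U_0^\pm=\mathcal U^\pm(0,0)$ and, if $p$ is smooth near the junction, $U^\pm_\gamma=\partial_y^\gamma\mathcal U^\pm(0,0)$. In this notation the main result of \cite{AFT} reads as follows.

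\begin{Theorem}[\cite{AFT}]\label{t:AFT}
Let $N\geq3$, let $D^\pm$ be half-spaces and $\Sigma$ the unit ball. Let $p\in C^1$ satisfy \eqref{eq:p}, be nontrivial in each chamber, and have $x\cdot\nabla p,\ \partial_1p\in L^{N/2}$. Assume that
\begin{enumerate}[\rm(a)]
\item $p=0$ in $B_3^-\cup\mathcal C_1\cup B_3^+$;
\item $\lambda_0$ is simple on $D^+$ and its eigenfunction $\varphi_+$ has a zero of order $1$ at $\mathbf e_1$;
\item $\lambda_0\notin\sigma_p(D^-)$.
\end{enumerate}
If $u_\e$ is the eigenfunction on $\Omega^\e$ which tends to $\varphi_+$, then $\e^{-N}e^{\kappa_1/\e}u_\e$ converges, in every $\mathcal H_t^-$, to an explicit nonzero multiple of $U_0^-$.
\end{Theorem}

Assumption (b) gives $u_\e$ a sign near $\mathbf e_1$, so that the first transversal mode is excited. Without it, the amplitudes of several modes may vanish to all orders in $\e$. Without simplicity or (c), even the limit of $u_\e$ may be selected by exponentially small terms. Our main result covers all these situations, and replaces (a) with the weaker assumption that
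\begin{equation}\label{eq:an}
p\text{ is real analytic in a neighborhood of the segment }[\mathbf 0,\mathbf e_1].
\end{equation}

\begin{Theorem}\label{t:main}
Assume \eqref{eq:p} and \eqref{eq:an}, and let $\lambda_0$ be any eigenvalue on $D^-\cup D^+$, of multiplicity $m$. The $m$ eigenvalues on $\Omega^\e$ which tend to $\lambda_0$ admit orthonormal eigenfunctions $u_\e^1,\dots,u_\e^m$ such that each $u_\e=u_\e^i$ has the following properties as $\e\to0^+$.
\begin{enumerate}[\rm(i)]
\item $u_\e$ converges in the Dirichlet norm to an eigenfunction on $D^-\cup D^+$.
\item For each chamber $D^\pm$ there exist integers $n,\ell$, a finite integer combination $S\geq0$ of the $\kappa_j$, and a solution $U\not\equiv0$ of $-\Delta U=\lambda_0pU$ in $D^\pm$ such that
\begin{equation}\label{eq:main}
\frac{e^{S/\e}\,u_\e}{\e^n|\log\e|^\ell}\to U\quad\text{strongly in $\mathcal H_t^\pm$ for every $t>0$}.
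\end{equation}
The profile $U$ is a finite linear combination of the $U_\gamma^\pm$ and of eigenfunctions on $D^\pm$ for $\lambda_0$. If $p$ vanishes near the two junctions, then $\ell=0$.
\item If $\lambda_0$ is not an eigenvalue of that chamber, then $S=\kappa_j$ for some $j$, and $U$ is singular at the junction, i.e. $U\notin\Di(D^\pm)$.
\end{enumerate}
\end{Theorem}

If $p\in C^1$, elliptic estimates also give $C^2$ convergence on closed half-annuli around the junction, as in \cite{AFT}. The exponents in \eqref{eq:main} depend on the branch. They are those of the first nonzero term of a formal series, and we do not claim a closed formula for them in general.

The contribution of the first mode can however be computed, and this needs no regularity of $p$. Let $\widehat D=\{x_1<0\}\cup([0,\infty)\times\Sigma)$. For $h\in L^2(\Sigma)$, let $\Phi_h$ minimize $\frac12\int_{\widehat D}|\nabla v|^2-\int_\Sigma h\,v(0,\cdot)$ over $\Di(\widehat D)$, and put
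\[
\fC(h,\tilde h)=\int_\Sigma\Phi_h(0,y)\,\tilde h(y)\,dy .
\]
This is the positive definite form behind the compliance of \cite{AFT2} and the torsional rigidity of \cite{AO}. By the maximum principle, $\fC(1,\psi_1)>0$. After an odd reflection, an eigenfunction $\varphi_\pm$ on $D^\pm$ satisfies $|\Delta\varphi_\pm|\leq C|\varphi_\pm|$ near $\bo^\pm$. Hence it vanishes there to a finite order $k_\pm\geq1$, and its blow-ups converge in $C^1$ to a nonzero homogeneous harmonic polynomial \cite{CF}. Thus, $\partial_n$ being the inner normal derivative,
\[
\e^{1-k_\pm}\,\partial_n\varphi_\pm\big(\bo^\pm+(0,\e y)\big)\to Q_\pm(y)
\]
locally uniformly, for a homogeneous polynomial $Q_\pm\neq0$.

\begin{Theorem}\label{t:explicit}
Assume only \eqref{eq:p}, and let $\lambda_0$ be simple on $D^+$, with eigenfunction $\varphi_+$.
\begin{enumerate}[\rm(i)]
\item If $\lambda_0\notin\sigma_p(D^-)$, the eigenfunction $u_\e$ which tends to $\varphi_+$ satisfies, in every $\mathcal H^-_t$,
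\[
\e^{1-N-k_+}e^{\kappa_1/\e}u_\e\to2\kappa_1\,\fC(Q_+,\psi_1)\,\fC(1,\psi_1)\,U_0^- .
\]
\item Let $\lambda_0$ be also simple on $D^-$, with eigenfunction $\varphi_-$. Assume that the polynomial $\e^{2k_+}\fC(Q_+,Q_+)-\e^{2k_-}\fC(Q_-,Q_-)$ is not zero, and let $\mathfrak d$ be its lowest nonzero coefficient. Then one eigenfunction $u_\e$ tends to $\varphi_+$ and, in every $\mathcal H_t^-$,
\begin{multline*}
e^{\kappa_1/\e}u_\e=2\kappa_1\fC(Q_+,\psi_1)\Big(\e^{N-1+k_+}\fC(1,\psi_1)\,U_0^-+\e^{|k_+-k_-|}\,\frac{\fC(Q_-,\psi_1)}{\mathfrak d}\,\varphi_-\Big)\\
+o\big(\e^{N-1+k_+}+\e^{|k_+-k_-|}\big).
\end{multline*}
\end{enumerate}
\end{Theorem}

For $k_+=1$, part (i) is Theorem \ref{t:AFT} with (a) removed; a weakening of (a) was expected in \cite{AFT}. For $k_+>1$ the limit in (i) may vanish. In the setting of (ii) with $k_\pm=1$, an exponential upper bound for the tail was proved in \cite{AFT2}. When the coefficients in (ii) are nonzero, the profile is singular exactly if $k_-\geq2k_++N-1$.

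One might hope that a positive rate $S$ is always a transversal frequency, and that Theorem \ref{t:main} holds for all smooth weights. Both statements are false, already in the geometry of \cite{AFT}.

\begin{Theorem}\label{t:sharp}
Let $D^\pm$ be half-spaces and $\Sigma$ the unit ball.
\begin{enumerate}[\rm(i)]
\item For $N=5$ there exist $0\leq p\in C_c^\infty$ satisfying {\rm(a)}, an eigenvalue $\lambda_0$ which is simple on each chamber, and eigenfunctions $u_\e\to\varphi_+$ such that $\e^{-3}e^{S/\e}u_\e\to C\varphi_-$ in every $\mathcal H_t^-$, where $C\neq0$ and
\[
S=j_{7,1}-2j_{2,1}=0.81\ldots<\kappa_1=j_{1,1}=3.83\ldots
\]
Here $j_{k,1}$ is the first positive zero of the Bessel function $J_k$.
\item For every $N\geq3$ there exists $0\leq p\in C_c^\infty$ such that the positive first eigenfunction on $\Omega^\e$ has no limit as $\e\to0^+$.
\end{enumerate}
\end{Theorem}

The main difficulty in Theorem \ref{t:main} is that a variable weight couples the transversal modes. They can be decoupled only up to errors $e^{-\nu/|\e|}$ with $\nu>0$ small, and for real $\e$ such errors hide the terms we are looking for. We therefore work with $\e$ close to the imaginary axis, where $e^{-S/\e}$ is much larger than these errors, and return to real $\e$ by the Phragm\'en--Lindel\"of principle. This use of the principle is modeled on Ilyashenko's work on limit cycles \cite{Il}.

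Section \ref{sec:red} reduces the problem to the two junctions and proves Theorem \ref{t:explicit}. Section \ref{sec:exp} expands the reduced problem for complex $\e$. Theorem \ref{t:main} is proved in Section \ref{sec:norm} and Theorem \ref{t:sharp} in Section \ref{sec:ex}.

\section{Reduction to the junctions}\label{sec:red}

In this section only \eqref{eq:p} is assumed, unless otherwise stated. Throughout the paper
\[
\lambda=\lambda_0+z,\qquad\tau=1/\e,\qquad q^S=e^{-S\tau},\qquad a_\lambda(u,v)=\int(\nabla u\cdot\nabla v-\lambda puv)\,dx .
\]
Pairings are bilinear and $*$ denotes transposition. We fix $\delta>0$ such that $\lambda_0$ is the only eigenvalue on $D^-\cup D^+$ with $|z|\leq2\delta$; estimates are uniform in this disk. Let $\varphi_1,\dots,\varphi_m$ be an orthonormal basis of its eigenspace, each $\varphi_i$ supported in one chamber. We put $c_i(u)=\int pu\varphi_i$, $c=(c_1,\dots,c_m)$, and $g_i^\pm(y)=\partial_n\varphi_i(\bo^\pm+(0,y))$.

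Let $A$ be the square root of the Dirichlet Laplacian on $\Sigma$. The space $X=D(A^{1/2})$ consists of the functions of $H^{1/2}(\R^{N-1})$ supported in $\overline\Sigma$. For $f\in X$, the number $\la Af,f\ra$ is the least energy of an extension of $f$ to the half-cylinder, and we let $\la Lf,f\ra$ be the least energy of an extension to the half-space. The first minimizer, extended by zero, is a non-harmonic competitor for the second problem. Hence, as in \cite{MN},
\begin{equation}\label{eq:LA}
0<\la Lf,f\ra<\la Af,f\ra\quad\text{for }f\neq0 .
\end{equation}
The operator $K=L+A:X\to X'$ is invertible, $K^{-1}h=\Phi_h(0,\cdot)$, and $\fC(h,\tilde h)=\la K^{-1}h,\tilde h\ra$.

\subsection{The chambers}
We drop the sign $\pm$ and place the origin at the junction. For a boundary datum $h\in H^{1/2}$ supported near the origin, let $\mathcal P(z)h$ be its finite energy extension to $D$ such that
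\[
c(\mathcal Ph)=0,\qquad a_\lambda(\mathcal Ph,w)=0\quad\text{for all }w\in\Di(D)\text{ with }c(w)=0 .
\]
By the Fredholm alternative it exists, is unique, and is holomorphic in $z$. Green's formula gives $a_\lambda(\mathcal Ph,\varphi_i)=-\int hg_i$. Thus, for $z\neq0$, the solution of $-\Delta v=\lambda pv$ with datum $h$ is
\begin{equation}\label{eq:full}
\mathcal P(z)h-z^{-1}\sum_i\Big(\int hg_i\Big)\varphi_i .
\end{equation}
We write $f_\e=f(\cdot/\e)$ and define $L_\e(z):X\to X'$ by $\la L_\e f,\tilde f\ra=\e^{2-N}a_\lambda(\mathcal Pf_\e,\mathcal P\tilde f_\e)$.

\begin{Lemma}\label{l:L}
$L_\e(z)\to L$ in norm as $\e\to0^+$.
\end{Lemma}
\begin{proof}
Let $\|f\|_X\leq1$, let $v$ be the harmonic extension of $f_\e$ to the half-space, and let $\chi$ be a fixed cut-off function near the origin. We have $|v|\leq C\e^{N-1}|x|^{1-N}$ for $|x|\geq C\e$, and $\int_{B_{C\e}}v^2=O(\e^N)$. Therefore $\chi v$, $\Delta(\chi v)$ and $\nabla(v-\chi v)$ are $o(\e^{N/2-1})$ in $L^2$. It follows that $\mathcal Pf_\e-\chi v=o(\e^{N/2-1})$ in $\Di(D)$. Since $\int|\nabla v|^2=\e^{N-2}\la Lf,f\ra$, the lemma follows.
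\end{proof}

\begin{Lemma}\label{l:poisson}
For small $t$ there is a continuous map $(z,y)\mapsto\mathcal U(z,y)\in\mathcal H_t$, $|y|\leq t/2$, such that $\mathcal P(z)h=\int h(y)\,\mathcal U(z,y)\,dy$ in $\mathcal H_t$ for $h$ supported in $\{|y|<t/2\}$. Moreover $U_0\notin\Di(D)$. Under \eqref{eq:an} the map is smooth, and no nontrivial finite combination of the $U_\gamma$ belongs to $\Di(D)$.
\end{Lemma}
\begin{proof}
For $\xi\in\mathcal H_t'$ let $w_\xi\in\Di(D)$ solve
\[
c(w_\xi)=0,\qquad a_\lambda(w_\xi,v)=\xi(v)-\sum_i\xi(\varphi_i)c_i(v)\quad\text{for all }v\in\Di(D).
\]
In $B_t$ we have $-\Delta w_\xi=\lambda pw_\xi-\sum_i\xi(\varphi_i)p\varphi_i$. So $\partial_nw_\xi$ is bounded by $C\|\xi\|$ in a H\"older norm on $\{|y|\leq t/2\}$, and in every $C^k$ norm under \eqref{eq:an}. Green's formula gives $0=a_\lambda(w_\xi,\mathcal Ph)=\xi(\mathcal Ph)-\int h\,\partial_nw_\xi$. We may thus define $\mathcal U$ by $\xi(\mathcal U(z,y))=\partial_nw_\xi(0,y)$.

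Suppose that $U=\sum b_\gamma U_\gamma\in\Di(D)$. Let $v$ solve $-\Delta v=\lambda_0pv$ in a small half-ball and vanish on its flat part. For a cut-off $\chi$, the functional $\xi=a_{\lambda_0}(\chi v,\cdot)$ is supported away from the origin, and $w_\xi=\chi v-\sum_ic_i(\chi v)\varphi_i$. As the support of $\chi$ shrinks by dilation, $\chi v\to0$ in $\Di(D)$. Hence $\xi(U)\to0$, and we obtain $\sum b_\gamma\partial^\gamma_y\partial_nv(0)=0$. Under \eqref{eq:an}, $\partial_nv$ can be any polynomial by the Cauchy--Kovalevskaya theorem, so all the $b_\gamma$ vanish. For $U=U_0$ and general $p$, a positive $v$ gives a contradiction by Hopf's lemma.
\end{proof}

\subsection{The corridor}
In the tube, $v(s)=u(s,\e\,\cdot)$ solves $-v''+\tau^2A^2v=Vv$ on $[0,1]$, where $V=\lambda p(s,\e\,\cdot)$. A finite energy solution has $v\in C([0,1],X)$ and $v'\in C([0,1],X')$. Setting $v=\alpha+\beta$, $\e v'=A(\beta-\alpha)$, and $w=(\alpha,\beta)$, we obtain
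\begin{equation}\label{eq:sys}
w'=(\tau\bA+\e\bV)w,\qquad\bA=\begin{pmatrix}-A&0\\0&A\end{pmatrix},\qquad\bV=\frac{A^{-1}V}2\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\end{equation}
On $X^2$ the operator $\bA$ is self-adjoint and $\bV$ is bounded. Solutions are understood weakly, in $C([0,1],X^2)$.

\begin{Lemma}\label{l:tube}
For small $\e$, the data $w_{\rm in}=(\alpha(0),\beta(1))$ determine a unique solution of \eqref{eq:sys}, and $w_{\rm out}=(\beta(0),\alpha(1))$ equals $\mathcal Sw_{\rm in}$, where
\[
\mathcal S=\begin{pmatrix}O(\e)&q^A+O(\e q^{\kappa_1})\\ q^A+O(\e q^{\kappa_1})&O(\e)\end{pmatrix}.
\]
The constants depend on $p$ only through $\|p\|_\infty$. On solutions with traces $f=(v(0),v(1))$, the form $a_\lambda$ of the tube is $\e^{N-2}\la\mathcal Tf,\tilde f\ra$, where $\mathcal T=A(1-\mathcal S)(1+\mathcal S)^{-1}$. In particular $\mathcal T$ is symmetric.
\end{Lemma}
\begin{proof}
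The problem is equivalent to
\begin{equation}\label{eq:duh}
w(s)=\begin{pmatrix}e^{-\tau sA}\alpha(0)\\e^{-\tau(1-s)A}\beta(1)\end{pmatrix}+\e\int_0^1e^{-\tau|s-s'|A}\diag(1_{s'<s},-1_{s'>s})\,\bV(s')w(s')\,ds' .
\end{equation}
The kernel has norm at most $Ce^{-\kappa_1|s-s'|\re\tau}$. So the last term defines an operator of norm $O(\e)$ for the supremum norm, with or without the weights $e^{\pm\kappa_1s\re\tau}$. The Neumann series gives the estimate of $\mathcal S$. Finally $f=w_{\rm in}+w_{\rm out}$, and $\e$ times the outer derivative of $v$ at the two ends is $A(w_{\rm in}-w_{\rm out})$.
\end{proof}

\subsection{The finite dimensional problem}
Let $G:\R^m\to(X')^2$ be given by $(Gc)^\pm=\sum_ic_ig_i^\pm(\e\,\cdot)$, and put
\[
\K(z)=\diag(L_\e^-,L_\e^+)+\mathcal T,\quad F(z)=\e\K^{-1}G,\quad M(z)=\e^NG^*\K^{-1}G,\quad T(z)=z+M(z).
\]
By Lemmas \ref{l:L} and \ref{l:tube}, $\K$ is invertible for small $\e$, with
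\begin{equation}\label{eq:Kinv}
(\K^{-1})_{\pm\pm}=K^{-1}+o(1),\qquad(\K^{-1})_{\mp\pm}=q^{\kappa_1}\big(2\kappa_1\,K^{-1}\psi_1\otimes K^{-1}\psi_1+o(1)\big).
\end{equation}
We linearize in $z$ by the classical method of operator roots \cite{Markus}. Write $M=\sum M_kz^k$ and $F=\sum F_kz^k$. Since $M=O(\e^N)$, the implicit function theorem defines real matrices $Z=O(\e^N)$, $W=1+O(\e^N)$ and an operator $\mathbf F$ by
\begin{equation}\label{eq:Z}
Z+\sum_{k\geq0}M_kZ^k=0,\qquad W=1+\sum_{i,j\geq0}(Z^*)^iM_{i+j+1}Z^j,\qquad\mathbf F=\sum_{k\geq0}F_kZ^k .
\end{equation}

\begin{Proposition}\label{p:red}
The matrices $W$ and $WZ$ are symmetric. For small $\e$ and real $|z|\leq\delta$, the map $u\mapsto c=c(u)$ is an isomorphism of the eigenspace of $\lambda_0+z$ on $\Omega^\e$ onto $\ker T(z)=\ker(z-Z)$. The rescaled traces of $u$ at the junctions are $f=(f^-,f^+)=F(z)c=\mathbf Fc$, and
\begin{equation}\label{eq:far}
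u=\sum_ic_i\varphi_i+\e^{N-1}\int_\Sigma f^\pm(y)\,\mathcal U^\pm(z,\e y)\,dy\quad\text{in }\mathcal H_t^\pm .
\end{equation}
Moreover $u-\sum c_i\varphi_i=O(\e^{N/2}|c|)$ in the Dirichlet norm, and $\int pu\tilde u=\la Wc,\tilde c\ra$ for any two such eigenfunctions.
\end{Proposition}
\begin{proof}
Let $\mathcal Ef$ equal $\mathcal P^\pm f_\e^\pm$ in $D^\pm$ and the solution with traces $f$ in the tube. Every $u\in\Di(\Omega^\e)$ is uniquely of the form $\sum c_i\varphi_i+\mathcal Ef+w$, where $w$ has zero traces and $c(w)=0$. The form $a_\lambda$ is nondegenerate on the space of such $w$, and
\[
a_\lambda(u,u)=-z|c|^2-2\e^{N-1}\la Gc,f\ra+\e^{N-2}\la\K f,f\ra+a_\lambda(w,w).
\]
So $u$ solves the eigenvalue equation if and only if $w=0$ and
\begin{equation}\label{eq:red}
\K(z)f=\e Gc,\qquad zc+\e^{N-1}G^*f=0,
\end{equation}
that is, $f=F(z)c$ and $T(z)c=0$. This gives \eqref{eq:far}, and also the energy estimate, because $f=O(\e|c|)$. Subtracting the first equation of \eqref{eq:Z} from $T(z)$, we find
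\begin{equation}\label{eq:fact}
T(z)=\Big(1+\sum_{i,j\geq0}M_{i+j+1}z^iZ^j\Big)(z-Z),
\end{equation}
and the first factor is $1+O(\e^N)$. The $M_k$ are symmetric, hence so is $W$, and telescoping gives
\[
WZ-Z^*W=Z-Z^*+\sum_{k\geq1}\big(M_kZ^k-(Z^*)^kM_k\big)=-M_0+M_0^*=0 .
\]
Finally, for arbitrary $z$ and $c$, the function $u_{z,c}=\sum c_i\varphi_i+\mathcal EF(z)c$ satisfies $a_\lambda(u_{z,c},v)=-\la T(z)c,c(v)\ra$ for all $v$. Therefore
\[
\int p\,u_{z,c}\,u_{\tilde z,\tilde c}=\Big\la\frac{T(z)-T(\tilde z)}{z-\tilde z}\,c,\tilde c\Big\ra,
\]
also in the limit $\tilde z\to z$. If $Zc=zc$ and $Z\tilde c=\tilde z\tilde c$, this equals $\la Wc,\tilde c\ra$.
\end{proof}

Suppose that $\lambda_0$ is simple on each chamber, and let $\theta=M_{+-}/(M_{++}-M_{--})$. The equation $T(z)c=0$ implies $c_+c_-=\theta(c_+^2-c_-^2)$, and the two eigenvectors are asymptotically orthonormal. So, if $\theta\to0$ at both eigenvalues, one of the two normalized eigenfunctions has
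\begin{equation}\label{eq:two}
c_+\to1,\qquad c_-=\theta\,(1+o(1)).
\end{equation}

\begin{pfn}{Theorem \ref{t:explicit}}
In case (i) we have $m=1$ and $c_+\to1$, and we put $c_-=0$. In case (ii), \eqref{eq:Kinv} gives
\begin{align*}
M_{\pm\pm}&=\e^{N-2+2k_\pm}\big(\fC(Q_\pm,Q_\pm)+o(1)\big),\\
M_{+-}&=\e^{N-2+k_++k_-}q^{\kappa_1}\big(2\kappa_1\fC(Q_+,\psi_1)\fC(Q_-,\psi_1)+o(1)\big),
\end{align*}
so that \eqref{eq:two} holds with $\theta=\e^{|k_+-k_-|}q^{\kappa_1}\big(2\kappa_1\fC(Q_+,\psi_1)\fC(Q_-,\psi_1)/\mathfrak d+o(1)\big)$. In both cases, again by \eqref{eq:Kinv},
\[
f^-=\e^{k_+}q^{\kappa_1}\big(2\kappa_1\fC(Q_+,\psi_1)K^{-1}\psi_1+o(1)\big)+O(\e|c_-|).
\]
We insert this in \eqref{eq:far} and use $\int_\Sigma K^{-1}\psi_1=\fC(1,\psi_1)$.
\end{pfn}

\section{Expansions for complex values of the parameter}\label{sec:exp}

In this section and the next one we assume \eqref{eq:an}.

\subsection{A class of functions with leading terms}
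Let $\mathcal Y$ be a real Banach space, identified with its complexification. A holomorphic function $g$ on a sector $\{|\arg\tau-\frac\pi2|<\frac\pi4,\ |\tau|>R\}$, with values in $\mathcal Y$, is \emph{Gevrey} with series $\sum g_k\e^k$ if
\[
r_n=\e^{-n}\Big(g-\sum_{k<n}g_k\e^k\Big)\quad\text{satisfies}\quad\|r_n\|\leq C^{n+1}n!\quad\text{for all }n\geq0 .
\]
We use three standard facts, see \cite[Chapter 4]{Balser}.
\begin{enumerate}
\item[(G1)] Every series with $\|g_k\|\leq C^{k+1}k!$ is the series of a Gevrey function.
\item[(G2)] A Gevrey function with zero series is $O(e^{-\nu|\tau|})$ for some $\nu>0$.
\item[(G3)] If a map $\Theta$ between Banach spaces is holomorphic near $g_0$, then $\Theta(g)$ is Gevrey, and its series is obtained by substitution.
\end{enumerate}
For (G3) one sums the Taylor series of $\Theta$ in the norm $\sum_n\rho^n(\|g_n\|+\sup\|r_n\|)/n!$, which is submultiplicative, and is small on $g-g_0$ when $\rho$ and $1/R$ are small.

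Let $\mathcal G(\mathcal Y)$ consist of the functions $g(\e,\e\log\tau)$, where $g(\e,\eta)$ is Gevrey with values in the bounded holomorphic $\mathcal Y$-valued functions of $\eta$ on a disk about $0$, and has real Taylor coefficients in $(\e,\eta)$. Properties (G2) and (G3) extend to this class, after shrinking the disk. An element with nonzero series is asymptotic to its largest term, i.e. to the term with the highest power of $\eta$ among those of least total degree.

Let $\mathfrak S$ be the additive semigroup generated by $0$ and the $\kappa_j$; its bounded subsets are finite. A \emph{monomial} is a function $\m=\e^n(\log\tau)^\ell q^S$ with $n,\ell\in\mathbb Z$ and $S\in\mathfrak S-\mathfrak S$. We call $S$ its \emph{rate}. A function $F$ has \emph{leading term} $\m y$ if $F/\m\to y\neq0$ as $\e\to0^+$.

\begin{Definition}
The class $\A(\mathcal Y)$ consists of the holomorphic functions $F$ on a half-plane $\{\re\tau>R\}$ which are real for real $\tau$, converge uniformly as $\re\tau\to+\infty$, and have the following property. For every $\Lambda>0$ there are $F_S\in\mathcal G(\mathcal Y)$ and $\omega_0>0$ such that
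\begin{equation}\label{eq:A}
F=\sum_{S\in\mathfrak S,\ S<\Lambda}q^SF_S+O(|q^\Lambda|)
\end{equation}
as $\tau\to\infty$ along each ray $\arg\tau=\frac\pi2-\omega$ with $0<\omega<\omega_0$. Replacing each $F_S$ with its series, we obtain the formal series $\widehat F$.
\end{Definition}

\begin{Lemma}\label{l:A}
Let $F\in\A(\mathcal Y)$.
\begin{enumerate}[\rm(i)]
\item The series $\widehat F$ is well defined. If $\widehat F=0$, then $F=0$. Otherwise the largest term of $\widehat F$ is the leading term of $F$.
\item If $\Theta$ is holomorphic near $\lim F$ and real on real vectors, then $\Theta(F)\in\A$, and its series is $\Theta(\widehat F)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $\Lambda\sin\omega<\nu$, then $e^{-\nu|\tau|}\leq|q^\Lambda|$ on the ray. So, by (G2), the $F_S$ with zero series can be dropped from \eqref{eq:A} for small $\omega$. If some term remains and $\m y$ is the largest one, then $F/\m\to y$ along the ray. Applied to the difference of two expansions, this shows that $\widehat F$ is well defined.

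Since $F$ and $y$ are real, $F/\m\to y$ also along the conjugate ray. The two rays bound a sector of opening less than $\pi$, in which $F/\m$ has exponential type. By the Phragm\'en--Lindel\"of theorems \cite[\S5.6]{Titch}, $F/\m$ is bounded and tends to $y$ in the whole sector, in particular along the real axis. If $\widehat F=0$, the same argument shows that $F=O(q^\Lambda)$ on the real axis for every $\Lambda$. A bounded holomorphic function on a half-plane with such decay vanishes identically. This proves (i).

For (ii), we expand $\Theta$ about $F_0$ by Taylor's formula to an order larger than $\Lambda/\kappa_1$. The coefficients $D^k\Theta(F_0)$ belong to $\mathcal G$ by (G3).
\end{proof}

From now on, operators depending on $z$ are regarded as elements of the Banach space of bounded holomorphic functions on $\{|z|<\delta\}$.

\subsection{The corridor}
The next proof adapts the block diagonalization used in adiabatic theory, see e.g. \cite{Nenciu}.

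\begin{Proposition}\label{p:tube}
The operators $\mathcal S$ and $\mathcal T$ belong to $\A$.
\end{Proposition}
\begin{proof}
By \eqref{eq:an}, $\bV$ is bounded and holomorphic for small complex $\e$ and for $s$ within some distance $2d$ of $[0,1]$. Equation \eqref{eq:duh} extends $\mathcal S$ holomorphically to a half-plane, and $\mathcal S\to0$ uniformly as $\re\tau\to+\infty$. By Lemma \ref{l:A}(ii), it is enough to prove \eqref{eq:A} for $\mathcal S$.

\step{1} decoupling of the modes. Fix $\Lambda$. We split $X^2$ into finitely many blocks: the spectral subspaces of $\bA$ for $(-\infty,-\Lambda]$ and $[\Lambda,\infty)$, and its eigenspaces for the eigenvalues in between. Every bounded operator $Y$ can be written as
\[
Y=B_Y-[\bA,C_Y],
\]
where $B_Y$ is its block diagonal part and $Y\mapsto C_Y$ is linear and bounded. Indeed, if the spectrum of the block $\bA_i$ lies above that of $\bA_j$, the $(i,j)$ block of $C_Y$ is $-\int_0^\infty e^{-r\bA_i}Y_{ij}e^{r\bA_j}dr$; the opposite case is symmetric. The substitution $w=(1+\e^2C_Y)\tilde w$ turns \eqref{eq:sys} into $\tilde w'=(\tau\bA+\e B_Y)\tilde w$ provided that
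\begin{equation}\label{eq:Y}
Y=\bV-\e\,\partial_sC_Y+\e^2(\bV C_Y-C_YB_Y).
\end{equation}
It preserves weak solutions because $[\bA,C_Y]$ is bounded.

Equation \eqref{eq:Y} has a unique formal solution $\sum Y_k(s)\e^k$, with real coefficients. The $k$-th Picard iterate starting from $0$ agrees with it modulo $\e^k$. Given $n\geq1$, let $|\e|\leq\rho/n$, with $\rho$ small and independent of $n$. By induction on $k\leq n$, the $k$-th iterate is bounded by $2\sup\|\bV\|$ within distance $d(2-k/n)$ of $[0,1]$, because at each step $\partial_s$ costs a factor $n/d$. Cauchy's estimate in $\e$ gives $\|Y_{n-1}\|\leq C(n/\rho)^{n-1}$ within distance $d$. By (G1), the formal solution is the series of a Gevrey function $Y$, holomorphic in $s$ and $z$. By (G2) and (G3), $Y$ solves \eqref{eq:Y} on $[0,1]$ up to an exponentially small error. Therefore
\begin{equation}\label{eq:nf}
\tilde w'=\big(\tau\bA+\e B_Y+O(e^{-\nu|\tau|})\big)\tilde w .
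\end{equation}

\step{2} conclusion. For $\re\tau>0$, let $\widetilde{\mathcal S}$ map $\tilde w_{\rm in}$ to $\tilde w_{\rm out}$. By \eqref{eq:duh}, dropping the error in \eqref{eq:nf} changes $\widetilde{\mathcal S}$ by $O(e^{-\nu|\tau|})$, which is $O(|q^\Lambda|)$ on rays close to the imaginary axis. The blocks then propagate independently. The two infinite blocks contribute $O(|q^\Lambda|)$, by Gronwall's lemma. The block of an eigenvalue $\pm\kappa_j$ contributes $q^{\kappa_j}$ times the propagator of $\e B_Y$ on that block. This propagator is $1+O(\e)$, and is Gevrey by (G3). So $\widetilde{\mathcal S}$ satisfies \eqref{eq:A}. Finally, $\mathcal S$ is a holomorphic (linear fractional) function of the small operators $\widetilde{\mathcal S}$, $\e^2C_Y(0)$ and $\e^2C_Y(1)$, and we conclude as in Lemma \ref{l:A}(ii).
\end{proof}

\subsection{The chambers}
Here we use an infinite dimensional version of the Poincar\'e--Dulac--Levelt normal form at a regular singular point, cf. \cite[\S16]{IY}.

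\begin{Proposition}\label{p:chamber}
$L_\e$ is a holomorphic function of $(\e,\e\log\e)$ near $(0,0)$. If $p$ vanishes near the junction, it is holomorphic in $\e$.
\end{Proposition}
\begin{proof}
We take $|z|=2\delta$; all the constructions are uniform on this circle.

\step{1} reduction to the harmonic equation. We use polar coordinates at the junction. Let $\sk$ be the operator on the half-sphere which multiplies odd spherical harmonics of degree $k\geq1$ by $k$, and let $\sk'=\sk+N-2$. The equation $-\Delta v=\lambda pv$ reads $(r\partial_r+\sk')(r\partial_r-\sk)v=-r^2\lambda pv$. With $v=\alpha+\beta$ and $r\partial_rv=\sk\beta-\sk'\alpha$, it becomes a system on $D(\sk^{1/2})^2$:
\[
rw'=(\bA+r^2\bV(r))w,\qquad\bA=\diag(-\sk',\sk),\qquad\bV=(\sk+\sk')^{-1}\lambda p\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
Now $\bA$ has integer spectrum and $\bV$ is holomorphic near $r=0$. For a bounded holomorphic operator function $Y$ on $\{|r|<\rho\}$, put $Y_\phi(r)=e^{-i\phi\bA}Y(e^{i\phi}r)e^{i\phi\bA}$ and, with strong integrals,
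\[
B=\frac1{2\pi}\int_0^{2\pi}Y_\phi\,d\phi,\qquad P=1+\frac i{2\pi}\int_0^{2\pi}\phi\,Y_\phi\,d\phi .
\]
The function $Y_\phi$ is $2\pi$-periodic in $\phi$, and $\partial_\phi Y_\phi=i(rY_\phi'-[\bA,Y_\phi])$ weakly. Hence
\[
rB'=[\bA,B],\qquad rP'-[\bA,P]=Y-B .
\]
For small $\rho$, the contraction principle solves $Y=r^2\bV P-(P-1)B$ among functions vanishing to second order at $0$. Then $rP'+P(\bA+B)=(\bA+r^2\bV)P$. It follows that the substitution
\[
w=\Gamma(r)\tilde w,\qquad\Gamma(r)=P(r)\exp\big(B(r)\log r\big),
\]
reduces the system to $r\tilde w'=\bA\tilde w$. The operator $\Gamma$ is holomorphic in $(r,r\log r)$ and tends to $1$ as $r\to0$. If $p=0$ near the junction, then $\Gamma=1$.

\step{2} the exterior problem. The spaces $\Di(D\setminus\overline{B_r})$ increase to a dense subspace of $\Di(D)$ as $r\to0$, and the weight defines a compact form. So, for small $r$, the Dirichlet problem in $D\setminus\overline{B_r}$ is uniquely solvable, with uniform bounds. Let $\mathcal N(r)$ map a datum on the half-sphere of radius $r$ to $-r\partial_rv$. The argument of Lemma \ref{l:L} gives $\mathcal N(r)\to\sk'$. Hence, at a small fixed radius $r_1$, exterior solutions satisfy $\tilde\beta=\mathcal R\tilde\alpha$ for a bounded operator $\mathcal R$. By Step 1, at $r<r_1$ they satisfy
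\[
\tilde\beta(r)=(r/r_1)^{\sk}\,\mathcal R\,(r/r_1)^{\sk'}\tilde\alpha(r).
\]
The operator in this formula is holomorphic in $r$ and vanishes at $0$. Applying $\Gamma(r)$ to its graph, we see that $\mathcal N(r)$ is holomorphic in $(r,r\log r)$.

\step{3} conclusion. Let $\overline\Sigma\subset\{|y|<a\}$. After rescaling, the Dirichlet problem in $D$ with datum $f_\e$ is the variational problem, on the fixed half-ball of radius $a$, for the form
\[
\int\big(|\nabla v|^2-\e^2\lambda p(\e x)v^2\big)dx+a^{N-2}\la\mathcal N(a\e)v(a\,\cdot),v(a\,\cdot)\ra
\]
with datum $f$ on the flat part. This form is holomorphic in $(\e,\e\log\e)$ and coercive at $(0,0)$. So its value on the solution is a holomorphic quadratic form in $f$. By \eqref{eq:full}, that form differs from $L_\e(z)$ by $1/z$ times a form independent of $z$. Its Cauchy integral over $\{|z|=2\delta\}$ is therefore $L_\e$.
\end{proof}

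The functions $g_i^\pm$ are analytic near $0$ by boundary regularity \cite{MoN}, so $G$ is holomorphic in $\e$. By \eqref{eq:Z}, the objects $Z,W,\mathbf F$ are holomorphic functions of $(M,F)$. Lemma \ref{l:A}(ii) then gives the following.

\begin{Corollary}\label{c:A}
$\K$, $F$, $M$, $Z$, $W$ and $\mathbf F$ belong to $\A$.
\end{Corollary}

\section{Asymptotic behavior of the normalization}\label{sec:norm}

A field $\mathcal F$ of germs at $\e=0^+$ of continuous real functions is called \emph{admissible} if it contains $\A(\R)$ and each of its nonzero elements has a leading term. By Lemma \ref{l:A}, the field of fractions $\mathcal F_0$ of $\A(\R)$ is admissible; it contains all monomials. The next lemma plays the role of Rellich's theorem on analytic symmetric matrices.

\begin{Lemma}\label{l:field}
If $\mathcal F$ is admissible and $z(\e)$ is a continuous eigenvalue of $Z$, then $\mathcal F[z]$ is admissible.
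\end{Lemma}
\begin{proof}
Let $\xi=P(z)$, with $P$ a polynomial over $\mathcal F$. Then $\xi$ is an eigenvalue of $P(Z)$, which has entries in $\mathcal F$ and is self-adjoint for the scalar product $W=1+o(1)$. Let $s_1\geq\dots\geq s_m$ be the moduli of its eigenvalues. The product $s_1\cdots s_k$ is comparable to the largest modulus of a $k\times k$ minor of $P(Z)$. So each $s_k$ vanishes identically or is comparable to a monomial. Distinct monomials have different orders of magnitude and $\xi$ is continuous. Hence either $\xi=0$, or $|\xi|$ is comparable to one monomial $\m$.

In the second case, $\xi/\m$ is a root of the polynomial $\det(\m x-P(Z))$. Divided by a suitable monomial, this polynomial converges to a nonzero real polynomial. The cluster set of $\xi/\m$ is therefore finite; being connected, it is one nonzero number. So every nonzero element of $\mathcal F[z]$ has a leading term. In particular $\mathcal F[z]$ is an integral domain of finite dimension over $\mathcal F$, hence a field.
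\end{proof}

\begin{Lemma}\label{l:vec}
Let $\mathcal F$ be admissible. A finite combination of elements of $\A(X)$ with coefficients in $\mathcal F$ is either zero or has a leading term.
\end{Lemma}
\begin{proof}
By the Gram--Schmidt process over $\mathcal F_0$, after clearing denominators, we may assume that the elements of $\A(X)$ are nonzero and pairwise orthogonal. They have leading terms by Lemma \ref{l:A}. Their leading coefficients are pairwise orthogonal, so they cannot cancel.
\end{proof}

\begin{pfn}{Theorem \ref{t:main}, parts {\rm(i)} and {\rm(ii)}}
By Lemma \ref{l:field}, the ordered eigenvalues of $Z$ generate over $\mathcal F_0$ an admissible field $\mathcal F$. Linear algebra over $\mathcal F$ gives a $W$-orthogonal basis of $\mathcal F^m$ made of eigenvectors of $Z$. Dividing by monomials, we may assume that each of them has a nonzero limit. By Proposition \ref{p:red}, they correspond to orthogonal eigenfunctions which converge in the Dirichlet norm. The normalizing factors have positive limits and may be disregarded. This proves (i).

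Let $c$ be one of these eigenvectors, with eigenvalue $z$, and fix a chamber. By Lemma \ref{l:vec}, the trace $f^\pm=(\mathbf Fc)^\pm$ is zero or has a leading term $\mathfrak nf_0$. In the second case, since polynomials are dense in $L^2(\Sigma)$, some moment of $f_0$ is nonzero; let $r$ be its order. In the first case let $r=0$. Taylor's formula in \eqref{eq:far} gives, in $\mathcal H_t^\pm$,
\[
u_\e=\sum_ic_i\varphi_i+\sum_{|\gamma|\leq r}\mu_\gamma\big(U_\gamma^\pm+o(1)\big)+O\big(\e^{N+r}\|f^\pm\|\big),\qquad\mu_\gamma=\frac{\e^{N-1+|\gamma|}}{\gamma!}\int_\Sigma y^\gamma f^\pm\,dy,
\]
where only the $\varphi_i$ supported in $D^\pm$ are retained. The coefficients $c_i,\mu_\gamma$ belong to $\mathcal F$. They are not all zero, for otherwise $u_\e$ would vanish in $D^\pm$, against unique continuation. Let $\m$ be the largest of their leading monomials. By the choice of $r$, the remainder is $O(\e\m)$. So $u_\e/\m$ converges to a nontrivial combination $U$ of the $\varphi_i$ and the $U_\gamma^\pm$, and $U\not\equiv0$ by Lemma \ref{l:poisson}. The equation passes to the limit, and $S\geq0$ because $u_\e$ is bounded. If $p$ vanishes near both junctions, no logarithm occurs in Section \ref{sec:exp}, and the whole argument applies with monomials $\e^nq^S$.
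\end{pfn}

\begin{pfn}{Theorem \ref{t:main}, part {\rm(iii)}}
By symmetry, let $\lambda_0\notin\sigma_p(D^-)$. No $\varphi_i$ is supported in $D^-$, so $U\notin\Di(D^-)$ by Lemma \ref{l:poisson}. By the previous proof, $S$ is the rate of the leading term of $f^-$.

\step{1} passage to formal series. Let $\mathbb T$ be the Hahn field of formal real series in $\e^n|\log\e|^\ell q^{S'}$ with real exponents, and $\mathbb T_0$ its subfield of series without exponentials. Both are real closed \cite[\S3.5]{ADH}. By Lemma \ref{l:A}, $F\mapsto\widehat F$ is an order preserving embedding of $\mathcal F_0$ into $\mathbb T$. It extends to the real closure of $\mathcal F_0$, which contains the ordered algebraic extension $\mathcal F$. The extension fixes real numbers and monomials, so it preserves leading terms.

In the rest of the proof all objects are formal series, with scalar, vector or operator coefficients. Rates and the symbols $o$, $O$ refer to their largest terms. Infinitesimal series can be substituted for the variable $z$. By Lemma \ref{l:A}(ii), the identities \eqref{eq:Z}--\eqref{eq:fact} hold formally. We fix $\Lambda>2S$ and write $\equiv$ for equality up to terms of rate at least $\Lambda$.

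\step{2} elimination of the left chamber. By the proof of Proposition \ref{p:tube}, $\mathcal T$ is computed modulo $q^\Lambda$ by superposing two waves, one with $\tilde\alpha=0$ and one with $\tilde\beta=0$. Let $h$ be the trace of the first at $s=1$, and $h'$ the trace of the second at $s=0$. Their Cauchy data (the trace, and $\e$ times the outer derivative) are
\[
\begin{array}{lll}
&\text{at }s=0&\text{at }s=1\\
\text{first wave:}&(Eh,\,-A_-'Eh)&(h,\,A_+h)\\
\text{second wave:}&(h',\,A_-h')&(E'h',\,-A_+'E'h').
\end{array}
\]
Here $A_\pm$ and $A'_\pm$ are of the form $A+o(1)$. Each of $E,E'$ is of the form $P\,q^A\Pi_\Lambda\,\tilde P$, where $P,\tilde P=1+o(1)$ and $\Pi_\Lambda$ is the spectral projection of $A$ for $[0,\Lambda)$. As functions of $z$, the series $A_\pm,A'_\pm,P,\tilde P$ contain no exponentials. The operators $A_\pm$ are symmetric, since they form the part of rate zero of $\mathcal T$. With $J=A_-+A_-'$, the symmetry of $\mathcal T$, tested on the two waves, gives $(A_++A_+')E'\equiv E^*J^*$.

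Put $K_\pm=L_\e^\pm+A_\pm$ and $b=Eh$. Then $f^-=b+h'$, $f^+=h+E'h'$, and the first equation of \eqref{eq:red} reads
\[
K_-f^-\equiv Jb,\qquad K_+f^+\equiv\e Gc+E^*J^*h' .
\]
So $b$ has rate $S$, and $J^*h'\equiv\mathcal Bb$, where
\[
\mathcal B=J^*(K_-^{-1}J-1)=4AK^{-1}A-2A+o(1).
\]
For $0\neq b_0\in X$, \eqref{eq:LA} gives
\begin{equation}\label{eq:pos}
4\la K^{-1}Ab_0,Ab_0\ra\geq4\la Ab_0,b_0\ra-\la Kb_0,b_0\ra>2\la Ab_0,b_0\ra .
\end{equation}
Let $\Psi(z)=\e EK_+^{-1}G$ and $T^0(z)=z+\e^NG^*K_+^{-1}G$. Solving for $f^+$ and using the second equation of \eqref{eq:red}, we find that $b-\Psi(z)c$ has rate greater than $S$, and that
\begin{equation}\label{eq:T0}
T^0(z)c\equiv-\e^{N-2}\Psi(z)^*\mathcal Bb .
\end{equation}

\step{3} conclusion. The part of rate zero of \eqref{eq:fact} is $T^0(z)=(1+o(1))(z-Z^0)$. The matrix $Z^0$ has entries in $\mathbb T_0$ and is self-adjoint for a scalar product $1+o(1)$, hence it is diagonalizable over $\mathbb T_0$. By \eqref{eq:T0}, $(z-Z^0)c$ has rate greater than $S$, while nonzero differences of eigenvalues of $Z^0$ have rate zero. So there are an eigenvalue $\mu$ of $Z^0$ and $c^0\in\mathcal V=\ker(Z^0-\mu)\subset\mathbb T^m$ such that $z-\mu$ and $c-c^0$ have rate greater than $S$. In particular $\Psi(\mu)c^0=b+o(b)$.

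Let $c'\in\mathcal V$ be any vector with $c'=O(1)$ and $\Psi(\mu)c'=b+o(b)$. We pair \eqref{eq:T0} with $c'$. Since $T^0(\mu)$ is symmetric and vanishes on $\mathcal V$, we obtain
\begin{equation}\label{eq:test}
(z-\mu)\big(\la c,c'\ra+o(1)\big)=-\e^{N-2}\la\mathcal Bb,b\ra(1+o(1))\neq0 .
\end{equation}
Here we used that $\la\mathcal Bb,b\ra$ is comparable to $\|b\|^2$ by \eqref{eq:pos}, and so has rate $2S<\Lambda$.

Assume that $S$ is none of the $\kappa_j$. Write $\Psi(\mu)=Pq^A\Pi_\Lambda\Xi$, where $\Xi$ contains no exponentials. Let $\mathcal V_2=\mathcal V\cap\ker\Pi_S\Xi$, let $\mathcal V_1$ be a complement of $\mathcal V_2$ in $\mathcal V$ defined over $\mathbb T_0$, and split $c^0=c^1+c^2$ accordingly. Only frequencies greater than $S$ occur in $\Xi c^2$, so $\Psi(\mu)c^2=o(b)$. On the other hand, $q^A\Pi_S\Xi c^1=q^A\Pi_S\Xi c^0$ has rate at least $S$, so $\Pi_S\Xi c^1$ has positive rate. Since $\Pi_S\Xi$ has a left inverse over $\mathbb T_0$ on $\mathcal V_1$, we get $c^1=o(1)$. Thus \eqref{eq:test} holds both for $c'=c^0$ and for $c'=c^1$. Its left-hand side is comparable to $z-\mu$ in the first case and is $o(z-\mu)$ in the second, a contradiction.
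\end{pfn}

\section{Two examples}\label{sec:ex}

\subsection{A rate below the first frequency}
We make the two chambers congruent without making the dumbbell symmetric. All polynomial terms then cancel in $M_{++}-M_{--}$, and the tail is a quotient of two exponentially small quantities.

\begin{pfn}{Theorem \ref{t:sharp}{\rm(i)}}
In each chamber we use coordinates $(d,y)$, where $d$ is the distance from the wall and $y\in\R^4$. Put $\zeta=y_3+iy_4$ and
\[
H(y)=y_1y_2y_3y_4(y_3^2-y_4^2)=\tfrac14y_1y_2\im\zeta^4,\qquad\mathcal Oy=(y_2,y_3,y_4,y_1).
\]
The polynomial $H$ is harmonic, and permuting coordinates shows that
\begin{equation}\label{eq:H}
\int_{\mathbb S^3}H\cdot(H\circ\mathcal O)=-\frac12\int_{\mathbb S^3}H^2 .
\end{equation}
We say that a function has \emph{type $H$} if it is odd in $y_1$ and invariant under the maps $(y_2,\zeta)\mapsto(-y_2,\bar\zeta)$ and $(y_2,\zeta)\mapsto(-y_2,e^{i\pi/4}\zeta)$. Inspection of the monomials in $y_1,y_2,\zeta,\bar\zeta$ shows that a polynomial of type $H$ and degree at most $6$ has the form
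\begin{equation}\label{eq:type}
y_1P(y_1^2,y_2^2,|\zeta|^2)+{\rm const}\cdot H .
\end{equation}

Our weights are compactly supported in $D^\pm\setminus\overline{B_3^\pm}$. The difference between $\mathcal U^+(z,y)$ and the harmonic Poisson kernel is then harmonic near the junction and vanishes on the wall. Its normal derivative at $y'$ is a smooth function $R(z,y,y')$, and
\begin{equation}\label{eq:R}
L_\e^+=L-\e^5R_\e,\qquad\text{where $R_\e$ has kernel }R(z,\e y,\e y').
\end{equation}
We put $r_i=\partial_{y_i}\partial_{y_i'}R(0,0,0)$.

\step{1} we claim that there is a weight $p_+$ on $D^+$, even in $y_1$ and invariant under the two maps above, with a simple eigenvalue $\lambda_0$ such that $\varphi_+$ has type $H$, $r_2\neq r_4$, and the Taylor terms of degree $1$ and $6$ of $g=\partial_n\varphi_+$ are nonzero multiples of $y_1$ and $H$.

Start from a nontrivial smooth weight $\bar p(d,|y|)$, and let $\bar\lambda$ be its first eigenvalue among functions odd in $y_1$. By separation of variables, the whole eigenspace of $\bar\lambda$ is spanned by four functions $y_i\phi(d,|y|)$ with $\phi>0$, and possibly by functions radial in $y$. Let $p_t=\bar p\,(1+t(y_1^2-y_2^2))$. On this eigenspace, the form $\int\bar p\,(y_1^2-y_2^2)u^2$ is diagonal, with entries $\rho,-\rho,0,\dots,0$ for some $\rho>0$. Hence the eigenvalues $\lambda^{(i)}$ whose eigenfunctions are odd in $y_i$ satisfy
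\[
\lambda^{(1)}=\bar\lambda(1-\rho t)+o(t),\qquad\lambda^{(2)}=\bar\lambda(1+\rho t)+o(t),
\]
while $\lambda^{(3)}$, $\lambda^{(4)}$ and the remaining branches are $\bar\lambda+o(t)$. So $\lambda_0=\lambda^{(1)}$ is simple for small $t>0$. By \eqref{eq:full}, the unreduced version of the kernel $R$ has a polar part $g(y)g(y')/(\lambda'-\lambda)$ for each eigenfunction, $\lambda'$ being its eigenvalue and $g$ its normal derivative. Cauchy's formula on a fixed circle around $\bar\lambda$, together with parity, gives
\[
r_i=\frac{(\partial_{y_i}g^{(i)}(0))^2}{\lambda^{(i)}-\lambda^{(1)}}+O(1)\quad\text{as }t\to0^+,\qquad i=2,4 .
\]
The numerators have the same limit. It is positive: near the junction $y_i\phi$ is a sum of homogeneous harmonic polynomials, and its scalar product with $d\,y_i$ on a half-sphere is positive. So $r_4/r_2\to2$, and we fix $t$ with $r_2\neq r_4$.

Now let $p_+=p_t\,(1+t'y_2\im\zeta^4)$. Simplicity and $r_2\neq r_4$ persist for small $t'$. The eigenfunction $\varphi_+$ is odd in $y_1$ and positive for $y_1>0$. So it has type $H$ and, as above, $\partial_{y_1}g(0)>0$. At $t'=0$ the derivative of the eigenvalue vanishes by symmetry, and the derivative $\dot\varphi$ of the eigenfunction solves
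\[
(-\Delta-\lambda_0p_t)\dot\varphi=\lambda_0p_t\,\varphi_+\,y_2\im\zeta^4 .
\]
The right-hand side has the sign of $H$ and, like $\dot\varphi$, is odd across each hyperplane of $\{H=0\}$. On every component of $D^+\cap\{H\neq0\}$ the first eigenvalue exceeds $\lambda_0$. By the maximum principle, $\dot\varphi H>0$ there. So $\dot\varphi$ has positive scalar product with $d\,H$ on a small half-sphere. By \eqref{eq:type}, the harmonic term of degree $7$ of $\varphi_+$ is a multiple of $d\,H$, and we have shown that it is nonzero for small $t'\neq0$. The claim is proved.

\step{2} the amplitudes. Let $p=p_+$ in $D^+$, $p(d,y)=p_+(d,\mathcal Oy)$ in $D^-$, and $p=0$ elsewhere. Put $\varphi_-(d,y)=\varphi_+(d,\mathcal Oy)$, $K_\pm=L_\e^\pm+A$ and $F_\pm=K_\pm^{-1}g^\pm(\e\,\cdot)$. Then $F_+$ has type $H$, and $F_-=F_+\circ\mathcal O$ is odd in $y_2$.

The lowest frequency of $\Sigma$ with angular degree $k$ is $j_{k+1,1}$, which increases with $k$. We have
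\[
\kappa_1=3.831\ldots,\qquad\kappa:=j_{2,1}=5.135\ldots,\qquad\kappa':=j_{7,1}=11.086\ldots,
\]
so that $2\kappa<\kappa'<2\kappa+\kappa_1$. Let $\psi^{(i)}$ and $\psi^H$ be the normalized modes of frequencies $\kappa$ and $\kappa'$ which are positive radial multiples of $y_i$ and $H$. Their images under $K^{-1}$ are nontrivial nonnegative radial multiples of $y_i$ and $H$. Indeed, the minimizer $\Phi_h$ has the angular dependence of $h$, and replacing its radial factor with its modulus does not increase the functional. In particular these images are orthogonal to all polynomials of degree less than $1$ and $6$, respectively.

By \eqref{eq:R} we have $F_+=K^{-1}(g(\e\,\cdot)+\e^5R_\e F_+)$ and $K_+^{-1}=K^{-1}+\e^5K^{-1}R_\e K^{-1}+O(\e^{10})$. Taylor's formula and Step 1 then give, as $\e\to0^+$ and $z\to0$,
\begin{gather*}
a:=\la F_+,\psi^{(1)}\ra\sim C_1\e,\qquad b:=\la F_+,\psi^H\ra\sim C_2\e^6,\\
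\varrho:=\la K_+^{-1}\psi^{(4)},\psi^{(4)}\ra-\la K_+^{-1}\psi^{(2)},\psi^{(2)}\ra\sim C_3(r_4-r_2)\e^7,
\end{gather*}
with nonzero constants $C_1,C_2,C_3$.

\step{3} conclusion. Since $p=0$ in the tube, $\K=\diag(K_-,K_+)+\mathbb W$, where
\[
\mathbb W=\frac{2A}{1-q^{2A}}\begin{pmatrix}q^{2A}&-q^A\\-q^A&q^{2A}\end{pmatrix}.
\]
Regard $F_\pm$ as elements of $X^2$ with one zero component. The resolvent identity gives, for $i,j\in\{-,+\}$,
\[
\e^{-5}M_{ij}=\delta_{ij}\la g(\e\,\cdot),F_+\ra-\la\mathbb WF_i,F_j\ra+\la\K^{-1}\mathbb WF_i,\mathbb WF_j\ra .
\]
The lowest modes in $F_+$ and $F_-$ are $a\psi^{(1)}$ and $a\psi^{(2)}$. Moreover $\psi^{(1)}=\psi^{(4)}\circ\mathcal O$, so that $\la K_-^{-1}\psi^{(1)},\psi^{(1)}\ra=\la K_+^{-1}\psi^{(4)},\psi^{(4)}\ra$. The first two terms are the same for $M_{++}$ and $M_{--}$. Hence, for some $\nu>0$,
\[
\e^{-5}(M_{++}-M_{--})=4\kappa^2a^2\varrho\,q^{2\kappa}+O(q^{2\kappa+\nu}).
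\]
In $M_{+-}$ the last term is $O(q^{2\kappa+\kappa_1})$, by \eqref{eq:Kinv}. By \eqref{eq:type}, the components of $F_+$ of angular degree less than $6$ are even in $y_2$, so they do not contribute to the second term. Using \eqref{eq:H}, we obtain
\[
\e^{-5}M_{+-}=-\kappa'b^2q^{\kappa'}+O(q^{\kappa'+\nu}).
\]
Thus \eqref{eq:two} holds with $\theta\sim C\e^3q^{\kappa'-2\kappa}$, $C\neq0$. Since $f^-=O(\e|c_-|+q^{\kappa_1})=o(|c_-|)$, the result follows from \eqref{eq:far}.
\end{pfn}

\subsection{A smooth weight without a limit profile}
We repeat at infinitely many scales the ``flea on the elephant'' effect \cite{Simon}.

\begin{pfn}{Theorem \ref{t:sharp}{\rm(ii)}}
Let $0\leq p_*\in C_c^\infty(D^-\cup D^+)$ be nontrivial, symmetric under $x_1\mapsto1-x_1$, and satisfy (a). Let $\lambda_0$ be the first eigenvalue on the chambers and take $\varphi_\pm>0$. By spectral convergence \cite{daners}, the first two eigenvalues on $\Omega^\e$ tend to $\lambda_0$. They solve $z+M_{++}\pm M_{+-}=0$, so they differ by $O(q^{\kappa_1})$. The first eigenfunction tends to $(\varphi_-+\varphi_+)/\sqrt2$, and a suitable combination $w_\e$ of the two tends to $\varphi_-$.

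Fix a nontrivial $0\leq b\in C_c^\infty((0,1)\times\{\frac12<|y|<1\})$ and put $b^\e=e^{-1/\sqrt\e}\,b(\cdot/\e)$. This function is supported in the tube, so adding it does not change the limit problem. We claim that the positive first eigenfunction $v_\e$ on $\Omega^\e$ for the weight $p_*+b^\e$ tends to $\varphi_-$. Normalize $v_\e$ and $w_\e$ to have Dirichlet integral $\lambda_0$. Since $v_\e$ maximizes $\int(p_*+b^\e)v^2$ under this constraint,
\[
\int b^\e v_\e^2\geq\int b^\e w_\e^2-O(q^{\kappa_1}).
\]
Section \ref{sec:red} applies uniformly to these weights. For $v=v_\e$ or $v=w_\e$, \eqref{eq:Kinv} gives $f^-=\e\big(c_-(v)Q_-K^{-1}1+o(1)\big)$, where $Q_-$ is a positive constant. By \eqref{eq:duh},
\[
\int b^\e v^2=e^{-1/\sqrt\e}\e^{N+2}\Big(c_-(v)^2Q_-^2\int b\,\Phi_1^2+o(1)\Big).
\]
Since $\Phi_1>0$, we get $c_-(v_\e)^2\geq1-o(1)$. As $|c(v_\e)|\to1$, the claim follows.

Now let $p=p_*+\sum_nb^{\e_n}$, with $\e_{n+1}<\e_n/2$. Then $p\in C_c^\infty$. The terms with index less than $n$ vanish on $\Omega^{\e_n}$, and those with index at most $n$ vanish on $\Omega^{\e_n/2}$. On a fixed domain, the first eigenfunction depends continuously on the weight. So we can choose $\e_{n+1}$ so small that all the later terms change the first eigenfunctions on these two domains by less than $1/n$. The first eigenfunction for $p$ then tends to $\varphi_-$ along $\e_n$, and to $(\varphi_-+\varphi_+)/\sqrt2$ along $\e_n/2$.
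\end{pfn}

\begin{thebibliography}{99}

\bibitem{AFT} L. Abatangelo, V. Felli, S. Terracini, {\it Singularity of eigenfunctions at the junction of shrinking tubes, Part II}, J. Differential Equations 256 (2014); {\tt arXiv:1302.2865}.

\bibitem{AFT2} L. Abatangelo, V. Felli, S. Terracini, {\it On the sharp effect of attaching a thin handle on the spectral rate of convergence}, J. Funct. Anal. 266 (2014); {\tt arXiv:1307.7930}.

\bibitem{AO} L. Abatangelo, R. Ognibene, {\it Sharp behavior of Dirichlet--Laplacian eigenvalues for a class of singularly perturbed problems}, SIAM J. Math. Anal. 56 (2024); {\tt arXiv:2301.11729}.

\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, {\it Asymptotic Differential Algebra and Model Theory of Transseries}, Princeton University Press, 2017.

\bibitem{Balser} W. Balser, {\it Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations}, Springer, 2000.

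\bibitem{BHM} R. Brown, P. D. Hislop, A. Martinez, {\it Lower bounds on the interaction between cavities connected by a thin tube}, Duke Math. J. 73 (1994), 163--176.

\bibitem{CF} L. A. Caffarelli, A. Friedman, {\it Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations}, J. Differential Equations 60 (1985), 420--433.

\bibitem{daners} D. Daners, {\it Dirichlet problems on varying domains}, J. Differential Equations 188 (2003), 591--624.

\bibitem{DGM} T. Duyckaerts, A. Grigis, A. Martinez, {\it Excited resonance widths for Helmholtz resonators with straight neck}, {\tt arXiv:1709.00894}.

\bibitem{FO} V. Felli, R. Ognibene, {\it Sharp convergence rate of eigenvalues in a domain with a shrinking tube}, J. Differential Equations 269 (2020); {\tt arXiv:1809.02991}.

\bibitem{FT} V. Felli, S. Terracini, {\it Singularity of eigenfunctions at the junction of shrinking tubes. Part I}, J. Differential Equations 255 (2013); {\tt arXiv:1202.4414}.

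\bibitem{Il} Yu. S. Ilyashenko, {\it Finiteness Theorems for Limit Cycles}, American Mathematical Society, 1991.

\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, {\it Lectures on Analytic Differential Equations}, American Mathematical Society, 2008.

\bibitem{Markus} A. S. Markus, {\it Introduction to the Spectral Theory of Polynomial Operator Pencils}, American Mathematical Society, 1988.

\bibitem{MoN} C. B. Morrey, L. Nirenberg, {\it On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 10 (1957), 271--290.

\bibitem{MN} R. Musina, A. I. Nazarov, {\it On fractional Laplacians}, Comm. Partial Differential Equations 39 (2014); {\tt arXiv:1308.3606}.

\bibitem{Nenciu} G. Nenciu, {\it Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. 152 (1993), 479--496.

\bibitem{Simon} B. Simon, {\it Semiclassical analysis of low lying eigenvalues. IV. The flea on the elephant}, J. Funct. Anal. 63 (1985), 123--136.

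\bibitem{Titch} E. C. Titchmarsh, {\it The Theory of Functions}, second edition, Oxford University Press, 1939.

\end{thebibliography}
\end{document}
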